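# Ten homogeneous 2-nondegenerate models in ℂ⁴: a short proof and a correction of Sykes's classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sykes classified the homogeneous 2-nondegenerate hypersurfaces in $\mathbb C^4$ that are maximally symmetric for their modified symbols, and found nine. We give a short elementary proof of the classification, the symmetry bounds and the uniqueness of the models. The statement needs a correction: there are ten models, and the missing one has a 9-dimensional symmetry algebra. The proof reads the symmetries off a ruled surface in $\mathbb P^3$.

## 1. The theorem

Throughout, $M$ is a locally homogeneous 7-dimensional 2-nondegenerate CR manifold of hypersurface type. In this dimension the Levi kernel has rank one. We write $\mathfrak{aut}(M)$ for the algebra of germs of infinitesimal automorphisms at a point $o$. It is finite-dimensional [BER].

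We use the standard description of such germs by *CR algebras* $(\mathfrak g,\mathfrak q)$ [FK]. Here $\mathfrak g$ is the complexification of a transitive symmetry algebra, and $\mathfrak q$ is the subalgebra of fields whose value at $o$ lies in $T^{1,0}M$. The Levi forms are computed by brackets in $\mathfrak g$. Conversely, any finite-dimensional complex Lie algebra $\mathfrak g$ with a conjugation and a subalgebra $\mathfrak q$ determines a homogeneous CR germ. Its isotropy is $\mathfrak q\cap\bar{\mathfrak q}$, and the kernel of the action is the largest ideal in the isotropy. Transitive subalgebras determine the same germ.

### Definitions

Let $V$ be a 4-dimensional complex vector space with a conjugation and a real symplectic form $\omega$. Let $\mathfrak n=\mathbb C\oplus V$ be its Heisenberg algebra, and let $L$ be a Lagrangian plane with $V=L\oplus\bar L$. Call a conjugation-invariant subalgebra $\mathfrak a\subset\mathfrak{csp}(V)=\mathfrak{sp}(V)\oplus\mathbb C\,\mathrm{id}$ *admissible* if
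$$\mathfrak a=\mathbb CX\oplus\mathbb C\bar X\oplus\mathfrak k,$$
where $\mathfrak k$ preserves $L$ and $\bar L$, and $X$ preserves $L$ but not $\bar L$. Isomorphisms are real conformally symplectic maps preserving $L$.

The algebras $\mathfrak n\rtimes\mathfrak a$ are the "abstract reduced modified symbols with the subalgebra property" of [S] in dimension 7. Two are equivalent if they lie in isomorphic maximal ones. The *flat structure* $M(\mathfrak a)$ is the germ with CR algebra
$$(\mathfrak n\rtimes\mathfrak a,\ L\oplus\mathbb CX\oplus\mathfrak k).$$

Choose a basis of $L$ and the conjugate basis of $\bar L$. Let $H$ be the matrix of the Levi form $i\omega(u,\bar v)$, and write $X=\begin{pmatrix}\Omega&A\\0&*\end{pmatrix}$. The *CR symbol* is $(\mathbb RH,\mathbb CA)$. Let $\mathfrak g_{0,0}$ consist of the block diagonal elements of $\mathfrak{csp}(V)$ that normalize the lines spanned by the off-diagonal parts of $X$ and of $\bar X$. The *modified symbol* of $\mathfrak a$ is $\mathfrak a+\mathfrak g_{0,0}$. The modified symbol of a manifold is recalled in §5.

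Put
$$e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad f=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad h=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
In the table, $X\in\mathfrak{sp}(V)$, and $\mathfrak k$ is spanned by $\mathrm{id}$ and the block diagonal elements of $\mathfrak{sp}(V)$ with upper block in $\mathscr A_0$. The columns $P$ and $d$ are explained in §2 and §3.

| Type | $H$ | $A$ | $\Omega$ | $\mathscr A_0$ | $P$ | $d$ | $\dim\mathfrak{aut}$ |
|---|---|---|---|---|---|---|---|
| I | $e+f$ | $ie+f$ | $A/\sqrt2$ | $0$ | $f-ie$ | 4 | 8 |
| II | $e+f$ | $1+e$ | $\frac12+\frac12(h+e)$ | $0$ | $h-e$ | 4 | 8 |
| **II′** | $e+f$ | $1+e$ | $\frac12-(h+e)$ | $0$ | $h-e$ | 3 | **9** |
| III | $h$ | $\mathrm{diag}(1,0)$ | $\frac{\sqrt3}2f$ | $\langle2-h\rangle$ | $-e$ | 4 | 9 |
| IV.A | $1$ | $\mathrm{diag}(1,0)$ | $0$ | $\langle1,h\rangle$ | $-e$ | 2 | 10 |
| IV.B | $h$ | $\mathrm{diag}(1,0)$ | $0$ | $\langle1,h\rangle$ | $-e$ | 2 | 10 |
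| V.A | $1$ | $1$ | $0$ | $\langle1,e-f\rangle$ | $f-e$ | 2 | 15 |
| V.B | $h$ | $1$ | $0$ | $\langle1,e+f\rangle$ | $-e-f$ | 2 | 15 |
| VI | $e+f$ | $f-e$ | $0$ | $\langle1,e+f\rangle$ | $e+f$ | 2 | 15 |
| VII | $e+f$ | $e$ | $0$ | $\langle1,h,e\rangle$ | $-e$ | 2 | 16 |

**Theorem.**

**(a)** *There are exactly ten equivalence classes of admissible algebras, represented by the rows of the table. Up to local equivalence there are exactly ten 7-dimensional flat structures, one for each row. Their symmetry dimensions are given in the last column.*

**(b)** *Every $M$ has the modified symbol of exactly one row, called its type. The dimension of $\mathfrak{aut}(M)$ is at most the last entry of that row. Equality holds if and only if $M$ is locally equivalent to the flat structure of that type. Thus the flat structures are exactly the homogeneous structures that are maximally symmetric for their modified symbols.*

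### Previous work and what is new

The main result of Sykes [S, Theorems 3.1 and 3.4] is this statement with nine rows, II′ being absent. **It is therefore false as printed, and we prove the corrected statement in full.** Section 6 locates the slip.

The proof in [S] solves a matrix system for each of eight canonical forms of $(H,A)$. For the bounds and uniqueness it uses:

- the bigraded prolongation theory of Porter–Zelenko [PZ];
- the absolute parallelisms of Sykes–Zelenko [SZ1];
- Tanaka prolongations left to direct or computer calculation;
- a separate argument with $G_2$ for type III.

Gregorovič–Sykes [GS] later found defining equations for the nine models. Gregorovič–Kolář–Sykes [GKS] bounded the symmetry dimension of a hypersurface by that of its weighted homogeneous model. I know of no other proof of the whole theorem, and of no earlier correction.

The present proof uses none of these results. Beyond the standard facts above, its only input is the classical description of the contact algebra in §4. The new ingredients are a three-case classification and the ruled surface of §3, which gives all ten symmetry algebras explicitly. One argument then gives the bound and uniqueness for every type.

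Several ideas are borrowed. Curves of Lagrangian planes come from [SZ1], and equations (2)–(3) below re-derive the matrix system of [SZ1, S] in a more convenient form. The contact algebra was applied to Levi-degenerate CR manifolds by Santi [Sa] and Kruglikov–Santi [KS]. Splitting a filtration by a grading element is classical.

## 2. The ten algebras

**Proposition 1.** *Up to isomorphism, each admissible algebra lies in exactly one algebra of the table, and has the same modified symbol as that algebra. The ten modified symbols are distinct.*

*Proof.* The projection $\mathfrak s$ of $\mathfrak a$ to $\mathfrak{sp}(V)$ is admissible, and $\mathfrak a\subset\mathfrak s\oplus\mathbb C\,\mathrm{id}$. So it suffices to classify $\mathfrak s$.

Choose a basis in which $H$ is real and $\epsilon:=-\det H=\pm1$. Let $u^c$ denote the entrywise conjugate of $u$. The antilinear map $ju=(e-f)Hu^c$ satisfies $j^2=\epsilon$. Identify $\bar L$ with $\mathbb C^2$ by $\bar u\mapsto ju$. Then $V=\mathbb C^2\oplus\mathbb C^2$, conjugation is $(u,v)\mapsto(j^{-1}v,ju)$, and $\omega$ is a multiple of $\det(u,v')+\det(v,u')$. This description survives any change of basis of $\mathbb C^2$.

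For $R\in\mathfrak{sl}_2$ put $\bar R=jRj^{-1}$. The real elements form $\mathfrak{su}(2)$ if $\epsilon=-1$ and $\mathfrak{sl}_2(\mathbb R)$ if $\epsilon=1$. Now
$$X=\begin{pmatrix}a+R&P\\0&-a+R\end{pmatrix},\qquad \bar X=\begin{pmatrix}-\bar a+\bar R&0\\\epsilon\bar P&\bar a+\bar R\end{pmatrix},\tag{1}$$
where $a\in\mathbb C$ and $P,R\in\mathfrak{sl}_2$. Here $\Omega=a+R$ and $P=AH^{-1}(f-e)\ne0$.

We may *change phase*, that is, multiply $\Omega$ by a number of modulus one while fixing $P$ and $\mathfrak k$. To do so, conjugate by the block scalar matrix $\mathrm{diag}(\theta,\bar\theta)$ with $|\theta|=1$, and rescale $X$.

Let $\mathscr A_0\subset\mathfrak{gl}_2$ be the space of upper blocks of $\mathfrak k$. The condition $[\mathfrak k,X]\subset\mathfrak s$ says that for each $\kappa+\rho\in\mathscr A_0$, with $\kappa$ scalar and $\rho$ traceless, there is $\eta\in\mathbb C$ such that
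$$2\kappa P+[\rho,P]=\eta P,\qquad [\rho,R]-\eta(a+R)\in\mathscr A_0.\tag{2}$$
The condition $[X,\bar X]\in\mathfrak s$ says that there is $\mu\in\mathbb C$ such that
$$2a\bar P+[\bar P,R]=\mu\bar P,\qquad K:=[R,\bar R]+\epsilon P\bar P-\bar\mu(a+R)-\mu(\bar a-\bar R)\in\mathscr A_0.\tag{3}$$
Indeed, $K$ is the upper block of $[X,\bar X]-\bar\mu X+\mu\bar X$. Conversely, if $\mathfrak k$ is a conjugation-invariant subalgebra, (2) and (3) make $\mathfrak s$ admissible.

By (3), $R$ normalizes $\mathbb C\bar P$. By (2) and its conjugate, $\mathscr A_0$ lies in the common normalizer $\mathscr A\subset\mathfrak{gl}_2$ of $\mathbb CP$ and $\mathbb C\bar P$.

**Case 1: $\bar P\in\mathbb CP$.** Then $\Omega\in\mathscr A$, so $\mathfrak s$ lies in the space given by $\Omega=0$ and $\mathscr A_0=\mathscr A$. This space satisfies (2) and (3), since $P\bar P$ is scalar. We may take $P$ real. There is one conjugacy class of lines in $\mathfrak{su}(2)$, giving V.A. There are three in $\mathfrak{sl}_2(\mathbb R)$, according as $P\bar P$ is positive, negative or zero. They give V.B, VI and VII.

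**Case 2: $\bar P\notin\mathbb CP$ and $P$ is nilpotent.** Use the basis $u,ju$, where $u$ spans $\ker P$. After rescaling $X$ we have $P=e$, $\bar e=\epsilon f$ and $\bar h=-h$. Hence
$$\mathscr A=\langle1,h\rangle,\qquad R=rh+bf,\qquad\mu=2a+2r.$$
If $b=0$, we enlarge $\mathfrak s$ as in Case 1, using $ef\in\mathscr A$, and get IV.A or IV.B.

Suppose $b\ne0$. The $f$-component of the second condition in (2) forces $\mathscr A_0\subset\mathbb C(2-h)$. The $f$-component of $K$ is $-b(2\bar r+\bar\mu)$, so $\mu=-2r$ and $a=-2r$. Modulo $\mathbb C(2-h)$ we then have
$$\Omega\equiv bf,\qquad K\equiv\tfrac12(1+h)-\epsilon|b|^2h\equiv\left(\tfrac34-\epsilon|b|^2\right)h.$$
So $\epsilon=1$ and $|b|^2=\frac34$. After a change of phase, $\mathfrak s$ lies in row III. The same calculation shows that this row satisfies (2) and (3).

**Case 3: $\bar P\notin\mathbb CP$ and $P$ is invertible.** Scale $X$ so that $P^2=1$. Now $\mathscr A$ consists of the scalars, $R=b\bar P$, and $\mu=2a$. In terms of the real scalar $\tau=\frac12(P\bar P+\bar PP)$,
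$$K=(\epsilon\tau-4|a|^2)+\left(\tfrac\epsilon2-|b|^2\right)[P,\bar P]-2\bar ab\bar P+2a\bar bP.$$
Since $K$ is scalar and $[P,\bar P]\neq0$, we have $b\ne0$. Then (2) excludes $1\in\mathscr A_0$. So $\mathscr A_0=0$, and the only remaining condition is $K=0$.

Write $P=P_1+iP_2$ with $P_1,P_2$ real. They are nonzero, they anticommute, and $P_1^2=\frac{\tau+1}2$, $P_2^2=\frac{\tau-1}2$.

- If $a=0$, then $K=0$ means $\tau=0$, $\epsilon=1$ and $|b|^2=\frac12$.
- If $a\ne0$, then $\operatorname{tr}(KP)=0$ gives $\bar ab\tau=a\bar b$, so $|\tau|=1$. Next, $\operatorname{tr}K=0$ gives $\tau=\epsilon$ and $|a|=\frac12$. If $\epsilon=-1$, then $P_1$ is a nonzero nilpotent in $\mathfrak{su}(2)$, which is impossible. So $\epsilon=\tau=1$.

In both cases there is a real basis in which $P_1$ is a positive multiple of $h$, and then $P_2$ is off-diagonal. If necessary, swap the basis vectors and replace $X$ by $-X$. Rescaling one basis vector then gives $P_2=e+\frac{\tau-1}2f$. So $\tau$ determines $P$.

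For $\tau=0$ there is one solution up to phase. It is row I, in which $\bar P=-A$.

For $\tau=1$ we have $P=h+ie$, so $[P,\bar P]=2(\bar P-P)$. Change phase to make $a=\frac12$. Then $b$ is real, and $K=0$ becomes
$$(2b-1)(b+1)=0.$$
The root $b=\frac12$ gives II, and the root $b=-1$ gives II′. In the basis of the table, $P=h-e$ and $\bar P=h+e$.

**Distinctness.** Since $\mathfrak k\subset\mathfrak g_{0,0}$, enlarging an admissible algebra does not change its modified symbol. The cases above separate the rows by their CR symbols, except for the pairs III, IV.B and II, II′. The first pair is separated by whether $R\in\mathscr A$. The second is separated by the factor in $[R,\bar R]=-|b|^2[P,\bar P]$. Both tests depend only on the modified symbol, and are unaffected by block diagonal changes of frame, real or not. It follows also that each row is maximal. ∎

The table thus gives the number of classes over each CR symbol, as itemized in [S, Theorem 3.1]. In every row with $A$ invertible, the eigenvalues of $AA^c$ have ratio $\pm1$. So the two continuous families of symbols excluded there do not occur.

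## 3. A ruled surface

Identify $y\in V$ with the linear function $\omega(y,\cdot)$. Polynomials on $V$ carry the Poisson bracket with $\{y,y'\}=\omega(y,y')$, so $\{y,\cdot\}=-\partial_y$. Identify $J\in\mathfrak{sp}(V)$ with the quadratic form $Q_J(x)=\frac12\omega(Jx,x)$. Then $\{Q_J,y\}=Jy$, and $J$ preserves a Lagrangian plane exactly when $Q_J$ vanishes on it.

Let $\mathfrak s\subset\mathfrak{sp}(V)$ be admissible, with connected group $S$. Let $\Sigma_L$ and $\Sigma_{\bar L}$ be the Zariski closures of $S\cdot L$ and $S\cdot\bar L$ in $V$, and put
$$\Sigma=\Sigma_L\cup\Sigma_{\bar L}.$$
Both cones are irreducible. Both have dimension at least 3, because $S$ moves $L$ and $\bar L$. This has two consequences.

- An irreducible $S$-invariant hypersurface containing $L$ equals $\Sigma_L$.
- If $\Sigma$ is a hypersurface, then every admissible subalgebra of $\mathfrak s$ has the same $\Sigma$.

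**Lemma 2.** *For each row, $\Sigma$ is a hypersurface whose reduced equation $F$ has the degree $d$ given in the table.*

*Proof.* **Types IV–VII.** In types V–VII put $J=\mathrm{diag}(P,P)$. Block multiplication shows that $\mathfrak s$ is the normalizer of $\mathbb CJ$ in $\mathfrak{sp}(V)$. In type IV put $J=\mathrm{diag}(0,-1,1,0)$, so that $\mathfrak s=\mathfrak{sp}(\ker J)\oplus\mathbb CJ$. In all these types the invariant quadric $Q_J=0$ contains $L$ and $\bar L$. Since $\Sigma$ spans $V$, it is not a hyperplane. Hence $F=Q_J$.

**Types I and II.** In type I take $N=X$. In type II take
$$N=\begin{pmatrix}h+e&-2e\\0&h+e\end{pmatrix},$$
using (1) with $P=h-e$, $\bar P=h+e$ and $a=b=\frac12$. In both cases $N\in\mathfrak{sp}(V)$ is invertible, commutes with $X$ and $\bar X$, and preserves $L$ but not $\bar L$. So $\Sigma_L$ is the irreducible quadric $Q_N=0$, and it does not contain $\bar L$. Its conjugate $\Sigma_{\bar L}$ is therefore a different quadric, and $d=4$.

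**Type III.** The element $k\in\mathfrak s$ with upper block $2-h$ is $\mathrm{diag}(1,3,-3,-1)$. It satisfies $[k,X]=2X$, $[k,\bar X]=-2\bar X$ and $[X,\bar X]=k/4$. So $\mathfrak s\cong\mathfrak{sl}_2$, and $V$ is the space of binary cubics. Each of $L$ and $\bar L$ consists of the cubics with a given double root. Hence $F$ is the discriminant, and $d=4$.

**Type II′.** In real coordinates with $\{x_k,p_l\}=\delta_{kl}$, put
$$s_1=3x_1p_1-x_2p_2,\qquad s_2=2x_1x_2+3p_2^2,\qquad F=x_1^2p_1-x_1x_2p_2-p_2^3.$$
Then $\{s_1,s_2\}=-2s_2$, $\{s_1,F\}=-3F$ and $\{s_2,F\}=0$. On the Lagrangian plane
$$L_\zeta:\qquad p_1=\zeta^3x_1+\zeta x_2,\quad p_2=\zeta x_1$$
we have $F=0$, $s_2\not\equiv0$ and $s_1=\zeta s_2$. Also $L_i\cap L_{-i}=0$. So $\langle s_1,s_2\rangle$ is admissible, with $L=L_i$ and $X=s_1-is_2$. Its $\Sigma$ is the irreducible cubic $F=0$, which is Cayley's ruled cubic.

The other nine rows have $d\ne3$. By Proposition 1, this algebra lies in the $\mathfrak s$ of row II′, and the two are equal by dimension. ∎

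## 4. The symmetry algebras

The *contact algebra* $\mathfrak c$ is the space of polynomials on $V$ and in one further real variable $t$, with bracket
$$[\varphi,\psi]=\{\varphi,\psi\}+(2\varphi-\mathcal E\varphi)\,\psi_t-\varphi_t\,(2\psi-\mathcal E\psi).$$
Here $\mathcal E$ is the Euler operator of $V$. Give linear forms weight 1 and $t$ weight 2, and let $\mathfrak c_k$ be the part of weight $k+2$. Then $\mathfrak c_{<0}=\mathfrak n$ and $\mathfrak c_0=\mathfrak{csp}(V)$, and $\operatorname{ad}t$ acts on $\mathfrak c_k$ as $k$. For $y\in V$,
$$[y,\varphi]=\{y,\varphi\}+y\varphi_t,\qquad[1,\varphi]=2\varphi_t.$$
No nonzero element of degree $\ge0$ commutes with $V$. It is classical that every graded Lie algebra with negative part $\mathfrak n$ and this last property embeds in $\mathfrak c$, by a graded map that is the identity on $\mathfrak n$ [T, Y].

An element of $\mathfrak c_1$ has the form $c+t\ell$, with $c$ cubic and $\ell$ linear. The $\mathfrak{sp}(V)$-part of $[y,c+t\ell]$ is $\{y,c\}+y\ell$. For $y\in L$, its restriction to $L$ is $-\partial_y(c|_L)$. Hence
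$$[L,c+t\ell]\ \text{ preserves }L\iff c|_L=0,\tag{4}$$
and likewise for $\bar L$. This is why $\Sigma$ controls the symmetries.

Fix a row $\mathfrak a=\mathfrak s\oplus\mathbb Ct$. Define $\mathfrak u=\mathfrak n\oplus\mathfrak a\oplus\mathfrak u_1\oplus\mathfrak u_2\oplus\cdots$ by
$$\mathfrak u_1=\{c+t\ell:\ F\text{ divides }c,\ \text{ and }\{y,c\}+y\ell\in\mathfrak s\text{ for all }y\in V\},$$
$$\mathfrak u_k=\{\varphi\in\mathfrak c_k:\ [V,\varphi]\subset\mathfrak u_{k-1}\}\qquad(k\ge2).$$
Since $\Sigma$ is invariant, $[\mathfrak a,\mathfrak u_1]\subset\mathfrak u_1$. The Jacobi identity and induction on degree now show that $\mathfrak u$ is a subalgebra. It is conjugation-invariant.

**Lemma 3.** *The dimension of $\mathfrak u$ is the last entry of the row. More precisely:*

- *in types I, II, III and IV, $\mathfrak u_{>0}=0$;*
- *in type II′, $\mathfrak u_{>0}=\mathbb C(F-tx_1)$;*
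- *in types V–VII, where $J^2$ is a scalar $\lambda$,*
$$\mathfrak u_{>0}=\{Fm+t\,Jm:\ m\in V\}\oplus\mathbb C(F^2-\lambda t^2).$$

*Proof.* **Degree one.** An element of $\mathfrak u_1$ is determined by $c$. Indeed, if $c=0$, then $V\ell\subset\mathfrak s$. The restrictions to $L$ of the forms in $\mathfrak s$ span only a line, so $\ell|_L=0$. Likewise $\ell|_{\bar L}=0$, so $\ell=0$.

If $d=4$, then $c=0$, so $\mathfrak u_1=0$.

If $d=3$, then $\dim\mathfrak u_1\le1$. The element $F-tx_1$ lies in $\mathfrak u_1$, because for $y=x_1,x_2,p_1,p_2$ the form $\{y,F\}-yx_1$ equals $0,-s_2,-s_1,0$ respectively.

If $d=2$, then $c=Fm$ with $m$ linear. Since $F\in\mathfrak s$, the condition becomes
$$y\ell-m\,Jy\in\mathfrak s\qquad\text{for all }y\in V.$$
In types V–VII, $\ell=Jm$ is a solution, because $y\,Jm-m\,Jy$ Poisson commutes with $F$. In type IV we have $\mathfrak s=\mathrm{Sym}^2(\ker J)\oplus\mathbb Cz_+z_-$, where $Jz_\pm=\pm z_\pm$. Taking $y\in\ker J$ gives $\ell\in\ker J$. Taking $y=z_\pm$ gives $\ell\mp m\in\mathbb Cz_\mp$. Together these force $\ell=m=0$.

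**Degree two in types V–VII.** An element $\varphi_0+t\varphi_1+\gamma t^2$ of $\mathfrak c_2$ lies in $\mathfrak u_2$ exactly when, for each $y$, there is $m\in V$ with
$$\{y,\varphi_0\}+y\varphi_1=Fm,\qquad\{y,\varphi_1\}+2\gamma y=Jm.\tag{5}$$
At a point $x\in\Sigma$, the first equation says $d_x\varphi_0=\varphi_1(x)\,\omega(\cdot,x)$. Evaluating on $x$ gives $\varphi_0(x)=0$. So $\varphi_0=Fg$, and the same equation reads
$$g(x)Jx+\varphi_1(x)x=0\qquad(x\in\Sigma).$$
The eigenspaces of $J$ are 2-dimensional, so $x$ and $Jx$ are independent on a dense subset of $\Sigma$. Hence $g=\alpha F$ and $\varphi_1=\beta F$ for constants $\alpha,\beta$. The first equation of (5) now holds with $m=\beta y-2\alpha Jy$. The second holds exactly when $\beta=0$ and $\gamma=-\alpha\lambda$.

**The remaining degrees.** It suffices to show that $\dim\mathfrak u_k\le1$ implies $\mathfrak u_{k+1}=0$ for $k\ge1$. Any $\varphi\in\mathfrak u_{k+1}$ then commutes with a hyperplane of $V$. A hyperplane is not isotropic, so $\varphi$ also commutes with $1$. Thus $\varphi$ is independent of $t$, and is a power of a linear form $z$. If $z\neq0$, differentiating gives $z^3\in\mathfrak u_1$. This is impossible, since $F$ is square-free of degree at least 2.

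Finally, $\dim\mathfrak u=8+\dim\mathscr A_0+\dim\mathfrak u_{>0}$, which gives the last column. ∎

## 5. Proof of the theorem

**The type of $M$.** Let $(\mathfrak g,\mathfrak q)$ be the CR algebra of $M$ with $\mathfrak g=\mathbb C\otimes\mathfrak{aut}(M)$. Put
$$\mathfrak g^{-2}=\mathfrak g,\qquad\mathfrak g^{-1}=\mathfrak q+\bar{\mathfrak q},\qquad\mathfrak g^{k+1}=\{\xi\in\mathfrak g^k:[\xi,\mathfrak g^{-1}]\subset\mathfrak g^k\}\quad(k\ge-1).$$
Since $\mathfrak g=\mathfrak g^{-1}+[\mathfrak g^{-1},\mathfrak g^{-1}]$, the Jacobi identity gives $[\mathfrak g^k,\mathfrak g^l]\subset\mathfrak g^{k+l}$. By the definition of the Levi form,
$$\mathfrak g^0=\mathbb C\xi\oplus\mathbb C\bar\xi\oplus(\mathfrak q\cap\bar{\mathfrak q}),$$
where $\xi\in\mathfrak q$ represents the Levi kernel. So the negative part of $\operatorname{gr}\mathfrak g$ is $\mathfrak n$, with $V=\mathfrak g^{-1}/\mathfrak g^0$ and $L$ the image of $\mathfrak q$.

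The element $\xi$ preserves $L$, and 2-nondegeneracy says that it does not preserve $\bar L$. Hence $\mathfrak a'=\mathfrak g^0/\mathfrak g^1$ is admissible, and
$$\text{an element of }\mathfrak g^0\text{ that preserves both }L\text{ and }\bar L\text{ lies in }\mathfrak q\cap\bar{\mathfrak q}.\tag{6}$$
By Proposition 1, $\mathfrak a'$ lies in a unique row $\mathfrak a$. This row is a local invariant of $M$.

The modified symbol of $M$ is defined in [SZ1, S] as follows. Take the frames adapted to the CR symbol along the complexified Levi leaf through $o$. Projection to the leaf space turns them into frames of $V$, and the modified symbol is the tangent space of this family in $\mathfrak{csp}(V)$.

The local group of $\mathfrak g^0$ is transitive on the leaf, preserves adapted frames, and acts on $V$ through $\mathfrak a'$. The adapted frames at $o$ contribute $\mathfrak g_{0,0}$. So the modified symbol of $M$ is $\mathfrak a'+\mathfrak g_{0,0}=\mathfrak a+\mathfrak g_{0,0}$. Thus $\mathfrak a$ is the type of $M$.

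**The bound.** By (6), $\mathfrak g^1\subset\mathfrak q\cap\bar{\mathfrak q}$. The ideal $\bigcap_k\mathfrak g^k$ therefore lies in the isotropy, so it is zero. Hence $\dim\mathfrak g=\dim\operatorname{gr}\mathfrak g$.

Embed $\operatorname{gr}\mathfrak g$ in $\mathfrak c$. We have $[\mathfrak q,\mathfrak g^1]\subset\mathfrak q\cap\mathfrak g^0$, and this space preserves $L$. By (4), the cubic parts of the elements of $\operatorname{gr}_1\mathfrak g$ vanish on $L$. Likewise they vanish on $\bar L$. They form an $\mathfrak a'$-invariant space, so they vanish on $\Sigma$, which is the same for $\mathfrak a'$ and $\mathfrak a$. Thus $\operatorname{gr}_1\mathfrak g\subset\mathfrak u_1$, and by induction
$$\operatorname{gr}\mathfrak g\subset\mathfrak u.$$
Lemma 3 gives the bound.

**Equality implies flatness.** Suppose $\operatorname{gr}\mathfrak g=\mathfrak u$. Lift $t$ to a real element $E\in\mathfrak g^0$. Since $\operatorname{ad}E$ acts on $\mathfrak g^k/\mathfrak g^{k+1}$ as $k$, it is diagonalizable. Its eigenspaces identify $\mathfrak g$ with $\operatorname{gr}\mathfrak g$, compatibly with brackets and conjugation.

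By (6), $E\in\mathfrak q$, so $\mathfrak q$ is graded too. The sum of the nonpositive eigenspaces is then a transitive subalgebra, with CR algebra $(\mathfrak n\rtimes\mathfrak a,\ L\oplus\mathbb CX\oplus\mathfrak k)$. So $M$ is locally equivalent to $M(\mathfrak a)$.

**The flat structures.** Let $\mathfrak a$ be any row. By (4),
$$\mathfrak p=L\oplus\mathbb CX\oplus\mathfrak k\oplus\mathfrak u_{>0}$$
is a subalgebra of $\mathfrak u$. The CR algebra $(\mathfrak u,\mathfrak p)$ defines $M(\mathfrak a)$, because $\mathfrak n\rtimes\mathfrak a$ is a transitive subalgebra. This germ is 2-nondegenerate, because $X$ does not preserve $\bar L$.

The action of $\mathfrak u$ is effective. Indeed, the isotropy lies in degrees $\ge0$, and suitable repeated brackets with $V$ carry any nonzero element out of those degrees. So $\mathfrak u$ embeds in the full algebra $\mathfrak g$ of $M(\mathfrak a)$, and $\mathfrak g^0/\mathfrak g^1\supset\mathfrak a$. Therefore $M(\mathfrak a)$ has type $\mathfrak a$ and attains the bound.

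The ten flat structures have different types, so they are pairwise inequivalent. There are no others: if $\mathfrak a'\subset\mathfrak a$ is admissible, then $\mathfrak n\rtimes\mathfrak a'$ is transitive on $M(\mathfrak a)$, so $M(\mathfrak a')=M(\mathfrak a)$. Together with Proposition 1, this proves (a) and (b). ∎

## 6. The missing model

**Where it was lost.** In the last lemma of [S, §3.2], the expression for $\alpha_{1,1}$ contains the term $-4|\Omega_{2,2}|^2$. When that expression is next used, the term appears as $-2|\Omega_{2,2}|^2$. With the correct coefficient, the final equation of that proof is
$$(1-4|\Omega_{1,2}|^2)(1-|\Omega_{1,2}|^2)=0,$$
and the second factor gives II′. Up to sign, the missing matrix $\Omega$ does appear as a block of a 9-dimensional example in [S, §5.1].

The element $F-tx_1$ also gives an exception to the assertion in [SZ2] that the first Tanaka prolongation vanishes whenever the CR symbol is non-regular. It does not contradict the bound $n^2+7$ of that paper.

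**An equation.** The Heisenberg translates of the planes $L_\zeta$ are the Legendrian surfaces $u=U(x)$, $p=\nabla U(x)$, where
$$U=\tfrac12\zeta^3x_1^2+\zeta x_1x_2+z_1x_1+z_2x_2+w.$$
The algebra $\mathfrak n\rtimes\mathfrak a$ acts transitively on this 4-parameter family, with stabilizer $L\oplus\mathbb CX\oplus\mathfrak k$ at $L_i$. The model is the real orbit of $L_i$, which locally consists of the surfaces having a real point. Eliminating $x\in\mathbb R^2$ from $\operatorname{Im}U=0$ and $\nabla\operatorname{Im}U=0$ gives
$$\operatorname{Im}w=\frac{\operatorname{Im}z_1\,\operatorname{Im}z_2}{\operatorname{Im}\zeta}-\frac{\operatorname{Im}(\zeta^3)\,(\operatorname{Im}z_2)^2}{2(\operatorname{Im}\zeta)^2},\qquad\operatorname{Im}\zeta>0.$$
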